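\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Level 2 Eisenstein series and the Gauss--Lucas theorem]{Zeros of level 2 Eisenstein series\\ and the Gauss--Lucas theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Taylor coefficients of the Jacobi elliptic function $\cn(u)$ give a family of odd weight Eisenstein series on $\Gamma(2)$. Garthwaite, Long, Swisher and Treneer showed that at least 90\% of the zeros of each of these series have $\lambda$-values in $(-\infty,0]$. In this paper we give a short proof that all of them do. The proof applies the Gauss--Lucas theorem to the differential equation of $\cn(u)$, and needs no estimates or numerical verification. We end by showing that the zeros are simple and that they interlace in consecutive weights.
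\end{abstract}

\maketitle

\section{Introduction}

Eisenstein series are the most explicit modular forms on the upper half-plane $\HH$, and their zeros often lie on geodesics. The model result is due to F.~K.~C. Rankin and Swinnerton-Dyer \cite{RSD}: for even weight at least $4$, the zeros of the level one Eisenstein series in the standard fundamental domain lie on the unit circle. Their method is to approximate the series on the circle by a trigonometric function, bound the error, and count sign changes. Nozaki \cite{Nozaki} sharpened the approximation to prove that these zeros interlace. Results for other groups include those of Hahn \cite{Hahn} in genus zero, and those of Carrillo Santana, Cornelissen and Ringeling \cite{CCR} for congruence groups and large even weight.

In \cite{GLST}, Garthwaite, Long, Swisher and Treneer study a family $G_{2k+1}(z)$ of odd weight Eisenstein series on $\Gamma(2)$. Its generating function is the Jacobi function $\cn(u)$, which satisfies
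\begin{equation}\label{eq:ode}
\cn'(u)^2=Q(\cn(u)),\qquad Q(y):=(1-y^2)(1-\lambda+\lambda y^2),
\end{equation}
where $\lambda=\lambda(z)$ is the modular lambda function. Their main result \cite[Theorem~1.1]{GLST} is that at least 90\% of the zeros of $G_{2k+1}$ have $\lambda$-values in $(-\infty,0]$. There, as here, the trivial zeros at the cusps are not counted. Their proof follows \cite{RSD}. It bounds three classes of terms with $c^2+d^2\le100$ in the lattice sum, estimates the tail, and treats the weights up to $51$ by computation. The bounds fail near the cusps, which accounts for the missing zeros. We know of no later proof or improvement of that theorem.

In Section \ref{sec:2} we show that $G_{2k+1}(z)$ is a nonzero multiple of $P_k(1)$, where $P_k$ is the polynomial that expresses $\cn^{(2k)}$ in terms of $\cn$. In Section \ref{sec:3} we fix $\lambda\notin(-\infty,0]$ and study the zeros of $P_k(y)$ in the variable $y$. A short induction confines them to a half-plane that does not contain $y=1$. This gives the main theorem of \cite{GLST} with 100\% in place of 90\%.

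\begin{theorem}\label{thm:main}
Let $k\ge1$. Every zero of $G_{2k+1}(z)$ in $\HH$ has a real $\lambda$-value in $(-\infty,0)$.
\end{theorem}

Equivalently, every zero is $\Gamma(2)$-equivalent to a point on the line $\re z=1$. With a little more work, the same half-plane also gives the interlacing observed numerically in \cite{GLST}.

\begin{theorem}\label{thm:interlacing}
Let $k\ge1$. Then $G_{2k+1}$ has exactly $k-1$ zeros in $\Gamma(2)\backslash\HH$, and they are simple. If $\lambda_1<\dots<\lambda_{k-1}$ are their $\lambda$-values, and $\mu_1<\dots<\mu_k$ are those for $G_{2k+3}$, then
\[
\mu_1<\lambda_1<\mu_2<\dots<\lambda_{k-1}<\mu_k<0.
\]
\end{theorem}

A separation result for large weight, away from the cusps, is proved in \cite[Theorem 1.2]{GLST}. That result also places the zeros in explicit short intervals, which we do not do here.

Our ingredients are classical. The link between $G_{2k+1}$ and $\cn$ is taken from \cite{GLST}, where it is derived from Fourier expansions and used to compute zeros; we give a direct proof. The use of convexity for the Lam\'e-type operator in \eqref{eq:rec} below has a precedent in P\'olya's theorem on the zeros of Stieltjes polynomials (see \cite[\S9]{Marden}). Sugibayashi's work on the Serre derivative \cite{Sugibayashi} is similar in spirit, since there too a differential operator preserves the location of zeros. The Taylor coefficients of $\cn$ have also been studied in combinatorics; see \cite{MMYZ} for their unimodality and for the earlier work of Schett, Dumont and Viennot. A recent preprint of Deb \cite{Deb}, which draws on that literature, concerns real-rootedness of generalised hyperbolic polynomials. We have not been able to compare its contents with ours.

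\section{$\Gamma(2)$ and the function $\cn(u)$}\label{sec:2}

For $z\in\HH$ let
\[
\Theta_2(z):=\sum_{n\in\Z}e^{\pi i(n+1/2)^2z},\qquad \Theta_3(z):=\sum_{n\in\Z}e^{\pi in^2z}.
\]
Neither function vanishes on $\HH$, so the quantities
\[
\kappa:=\Theta_2^2(z)/\Theta_3^2(z),\qquad \lambda:=\kappa^2,\qquad K:=\tfrac{\pi}{2}\Theta_3^2(z)
\]
are finite and nonzero.

\subsection{The odd weight Eisenstein series}

Let $\chi$ be the nontrivial Dirichlet character modulo $4$. For $k\ge1$, the series of \cite[Section 2.2]{GLST} is
\begin{equation}\label{eq:G}
G_{2k+1}(z):=\frac12\sum_{\substack{c\text{ odd},\ d\text{ even}\\ \gcd(c,d)=1}}\frac{\chi(c+d)}{(cz+d)^{2k+1}}.
\end{equation}
Thus the classes $(c,d)\equiv(1,0),(3,2)\pmod 4$ carry a plus sign, and the classes $(3,0),(1,2)$ carry a minus sign. The weight one member of the family is $G_1=-i\Theta_2^2$, which has no zeros in $\HH$.

\subsection{The generating function and a recursion}

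Fix $z\in\HH$, and let $\cn(u)$ be the Jacobi function with modulus $\kappa$ and quarter periods $K$ and $iK'=Kz$. We use the following standard facts \cite[Chapter XXII]{WW}. The function $\cn$ is meromorphic on $\CC$ and satisfies \eqref{eq:ode}, together with
\[
\cn(0)=1,\qquad \cn(u+2K)=\cn(u+2Kz)=-\cn(u).
\]
Its poles are the points $K(cz+d)$ with $c$ odd and $d$ even. They are simple, and the residue at $Kz$ is $1/(i\kappa)$. Hence the residue at $K(cz+d)$ is $\chi(c+d)/(i\kappa)$.

For any $\lambda\in\CC$, define polynomials in $y$ by
\begin{equation}\label{eq:rec}
P_0:=y,\qquad P_{k+1}:=QP_k''+\tfrac12Q'P_k'.
\end{equation}
If $\lambda\ne0$, the recursion turns a leading term $ay^n$ into $-\lambda n(n+1)ay^{n+2}$, so $P_k$ has degree $2k+1$.

\begin{lemma}\label{lem:link}
For $k\ge1$, $z\in\HH$ and $\lambda=\lambda(z)$, we have
\[
P_k(1)=\cn^{(2k)}(0)=\frac{2i\,(2k)!\,L(2k+1,\chi)}{\kappa K^{2k+1}}\,G_{2k+1}(z).
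\]
In particular, $G_{2k+1}(z)=0$ if and only if $P_k(1)=0$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:ode} gives $\cn''=\frac12Q'(\cn)$. By the chain rule and induction, $\cn^{(2k)}=P_k(\cn)$. This proves the first equality. For the second, we claim that
\[
\cn^{(2k)}(u)=\frac{(2k)!}{i\kappa}\sum_{c\text{ odd},\ d\text{ even}}\frac{\chi(c+d)}{(u-K(cz+d))^{2k+1}}.
\]
Since $2k+1\ge3$, the sum converges absolutely and locally uniformly away from the poles. The two sides have the same principal parts, and both change sign when $2K$ or $2Kz$ is added to $u$. Their difference is therefore constant by Liouville's theorem, and the sign change forces the constant to be $0$.

Now put $u=0$ and factor the odd number $g=\gcd(c,d)$ out of each term. The sum becomes $-2K^{-2k-1}L(2k+1,\chi)G_{2k+1}(z)$, where
\[
L(2k+1,\chi)=\sum_{g\ge1}\chi(g)g^{-2k-1}=1-3^{-2k-1}+5^{-2k-1}-\cdots>0.\qedhere
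\]
\end{proof}

\section{The location of the zeros of $G_{2k+1}(z)$}\label{sec:3}

Our tool is the Gauss--Lucas theorem \cite[\S6]{Marden}: \emph{a convex subset of $\CC$ that contains all the zeros of a nonconstant polynomial also contains all the zeros of its derivative.} To apply it, we multiply \eqref{eq:rec} by $2P_k'$ and obtain
\begin{equation}\label{eq:key}
W_k'=2P_k'P_{k+1},\qquad\text{where } W_k:=Q\cdot(P_k')^2.
\end{equation}

\subsection{A half-plane containing the zeros of $P_k$}

\begin{proposition}\label{prop:half}
Let $\lambda\in\CC\setminus(-\infty,0]$, and write $\lambda=s^2$ with $\re s>0$. Then for every $k\ge0$, all zeros of $P_k$ lie in the open half-plane
\[
U:=\{y\in\CC:\ \re\bigl(s(1-y)\bigr)>0\}.
\]
In particular, $P_k(1)\ne0$.
\end{proposition}

\begin{proof}
In the variable $x=s(1-y)$ we have
\[
s^2Q=x\,(2s-x)\,(x^2-2sx+1).
\]
The two roots of the quadratic factor are reciprocals, so their real parts have the same sign. Their sum is $2s$, so that sign is positive. Thus $Q$ has a simple zero at the boundary point $y=1$ of $U$, and its other zeros lie in $U$.

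We now use induction on $k$. The only zero of $P_0$ is $0\in U$. Suppose that the zeros of $P_k$ lie in $U$. By the Gauss--Lucas theorem, so do those of $P_k'$. Hence $W_k$ has a simple zero at $1$, and its other zeros lie in $U$. The set $U\cup\{1\}$ is convex, so by the Gauss--Lucas theorem it contains the zeros of $W_k'$. But $W_k'(1)\ne0$, because the zero of $W_k$ at $1$ is simple. So the zeros of $W_k'$ lie in $U$, and by \eqref{eq:key} they include those of $P_{k+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that $G_{2k+1}(z)=0$, and take $\lambda=\lambda(z)$. Then $P_k(1)=0$ by Lemma \ref{lem:link}, so $\lambda(z)\in(-\infty,0]$ by Proposition \ref{prop:half}. Since $\lambda(z)\ne0$, the theorem follows.\qed

\subsection{Proof of Theorem \ref{thm:interlacing}}

We now let $\lambda$ vary. In the notation of \cite{GLST}, put
\[
p_{2k+1}(\lambda):=(-1)^kP_k(1)\in\Z[\lambda],
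\]
so that $p_3=1$, $p_5=1+4\lambda$ and $p_7=1+44\lambda+16\lambda^2$. It is classical that $\lambda(z)$ has nonvanishing derivative and maps $\Gamma(2)\backslash\HH$ bijectively onto $\CC\setminus\{0,1\}$. By Lemma \ref{lem:link}, it therefore suffices to show that for $k\ge1$ the polynomial $p_{2k+1}$ has degree $k-1$, and that its zeros are negative, simple, and strictly interlace those of $p_{2k+3}$.

Since $Q(1)=0$ and $Q'(1)=-2$, the recursion \eqref{eq:rec} gives
\begin{equation}\label{eq:next}
p_{2k+3}(\lambda)=(-1)^kP_k'(1).
\end{equation}

\begin{lemma}\label{lem:coprime}
For $k\ge0$, the polynomial $p_{2k+3}$ has degree $k$. Its zeros are negative, and none of them is a zero of $p_{2k+1}$.
\end{lemma}

\begin{proof}
Write $Q=1-y^2+\lambda R$ with $R=-(1-y^2)^2$. Then $P_k$ has degree at most $k$ in $\lambda$, and the coefficient $T_k(y)$ of $\lambda^k$ satisfies $T_0=y$ and $T_{k+1}=RT_k''+\frac12R'T_k'$. As $R(1)=R'(1)=0$ and $R''(1)=-8$, we get $T_{k+1}'(1)=-4T_k'(1)$. By \eqref{eq:next}, the leading term of $p_{2k+3}$ is $4^k\lambda^k$.

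For $\lambda=0$ we have $P_k=(-1)^ky$, so $p_{2k+3}(0)=1$. By Proposition \ref{prop:half}, the zeros of $p_{2k+3}$ are therefore negative.

Finally, fix $\lambda<0$, so that $Q$ has the four distinct real zeros $\pm1$, $\pm\sqrt{1-1/\lambda}$. We claim that the zeros of $P_k$ are real and simple. By \eqref{eq:next}, this proves the last assertion. Recall a consequence of Rolle's theorem: if a nonconstant real polynomial $F$ has only real zeros, then so does $F'$, and any zero of $F'$ that is not a zero of $F$ is simple. The claim holds for $P_0$. If it holds for $P_k$, then the zeros of $P_k'$ are real and simple, so $W_k$, $W_k'$ and $P_{k+1}$ have only real zeros. At a zero of $W_k$, equation \eqref{eq:key} gives
\[
\ord P_{k+1}=\ord Q+\ord P_k'-1\le1.
\]
At any other point, $\ord P_{k+1}=\ord W_k'\le1$. This proves the claim.
\end{proof}

We finish with the standard argument behind Foster's reactance theorem \cite{Foster}. Let $k\ge1$, and let $\lambda=s^2$ with $\re s>0$. By \eqref{eq:next},
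\[
\frac{p_{2k+3}(s^2)}{s\,p_{2k+1}(s^2)}=\frac{P_k'(1)}{sP_k(1)}=\sum_{P_k(w)=0}\frac1{s(1-w)},
\]
where the zeros $w$ are counted with multiplicity. By Proposition \ref{prop:half}, every term has positive real part. Hence the reciprocal
\[
f(s):=\frac{s\,p_{2k+1}(s^2)}{p_{2k+3}(s^2)}
\]
also has positive real part for $\re s>0$.

Let $\mu$ be a zero of $p_{2k+3}$ of multiplicity $m$. By Lemma \ref{lem:coprime}, we have $\mu=s_0^2$ with $s_0\neq0$ purely imaginary, and $f(s)\sim a(s-s_0)^{-m}$ as $s\to s_0$ for some $a\ne0$. Approaching $s_0$ along rays in the right half-plane, we find that $\re(ae^{-im\theta})\ge0$ for all $|\theta|<\pi/2$. This forces $m=1$ and $a>0$. Thus $\mu$ is simple, and
\[
a=\frac{p_{2k+1}(\mu)}{2\,p_{2k+3}'(\mu)}>0.
\]
The sign of $p_{2k+3}'$ alternates along the $k$ simple zeros $\mu_1<\dots<\mu_k$ of $p_{2k+3}$, and hence so does the sign of $p_{2k+1}$. So $p_{2k+1}$ vanishes in each of the $k-1$ intervals $(\mu_j,\mu_{j+1})$. Since it has degree $k-1$, these zeros are simple and there are no others. This proves Theorem \ref{thm:interlacing}.\qed

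\end{document}
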